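\documentclass[11pt]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\title{The Dirichlet isospectral problem for trapezoids via the heat trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

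\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hezari, Lu, and Rowlett that Dirichlet isospectral non-obtuse trapezoids are congruent. In place of the wave trace, it uses the first exponentially small term of the heat trace.
\end{abstract}

\maketitle

\section{Introduction}

Kac's question ``Can one hear the shape of a drum?'' \cite{kac} asks whether a bounded domain $\Omega\subset\R^2$ can be recovered, up to a rigid motion, from the eigenvalues $0<\lambda_1<\lambda_2\leq\cdots$ of the problem
\[ -u_{xx}-u_{yy}=\lambda u \ \text{ in } \Omega, \qquad u=0 \ \text{ on } \partial\Omega. \]
The polygons of Gordon, Webb, and Wolpert \cite{gww} show that in general it cannot.

There are positive answers within small families of polygons. Durso \cite{durso} settled the case of triangles with the wave trace, and Grieser and Maronna \cite{grma} later did so with the three coefficients of the short time expansion of the heat trace. Lu and Rowlett \cite{sos} treated parallelograms, and trapezoids whose base angles sum to less than $\frac\pi2$. Hezari, Lu, and Rowlett treated all non-obtuse trapezoids, first with the Neumann condition \cite{hlrn} and then with the Dirichlet condition \cite{hlrd}. We give a new proof of the latter result.

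\begin{theorem}[Hezari, Lu, and Rowlett \cite{hlrd}]\label{th:main}
Two non-obtuse trapezoids with the same Dirichlet spectrum are congruent.
\end{theorem}

A trapezoid has four parameters, so three heat coefficients are not enough. In \cite{hlrn} the missing information comes from the first positive singularity of the wave trace. It lies at $2\min(b,h)$, where $b$ is the length of the top edge and $h$ is the height. With the Dirichlet condition the orbit along the top edge gives a weaker contribution, whose leading coefficient is computed in neither paper. The proof in \cite{hlrd} turns to longer orbits instead. It is a case analysis that rests on the Poisson relation for conic manifolds \cite{wunsch} and on trace formulas for several types of orbits \cite{durso,gm,hlrn,hil}.

We show that the heat trace suffices once its exponentially small remainder is kept. An exact formula splits the remainder into two parts. If $h\leq b$, the dominant part gives both $h$ and $b$. If $b<h$, it is the mass of the Brownian loops that reach both legs, and it gives $b$ and a product $C(\alpha)C(\beta)$, where $\alpha,\beta$ are the base angles and $C$ is an elementary function. Besides standard properties of Brownian bridges, we quote only the three-term heat expansion, Schilder's theorem, and the classical formula for the heat kernel of a wedge. No microlocal analysis, no classification of billiard orbits, and no result of \cite{sos,hlrn,hlrd} is used. Unlike the argument of \cite{hlrd}, ours is specific to the Dirichlet condition.

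The plan of separating $h$ from $b$ and combining a leading coefficient with the heat invariants is that of \cite{hlrn}. M{\aa}rdby and Rowlett \cite{mr} showed that for integrable polygons the decay rate of the heat trace remainder gives the length of the shortest closed geodesic, and conjectured this for convex polygons. Schaden \cite{sch1,sch2}, in work on Casimir energies, expressed heat traces of convex domains through convex hulls of Brownian bridges, and interaction terms through loops that touch several obstacles. Moving the starting point of a loop is a standard device for the Brownian loop measure \cite{lw}. Finally, a product with one factor for each corner is what the geometrical theory of diffraction leads one to expect; see \cite{ps}.

\subsection{Organization of the paper}
Section \ref{s:heat} fixes the notation and recalls the heat invariants. Section \ref{s:tools} collects the facts we need about Brownian loops and wedges. In Section \ref{s:loops} we analyze the remainder for a trapezoid, and in Section \ref{s:proof} we deduce Theorem \ref{th:main}.

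\section{Heat invariants and the remainder}\label{s:heat}

\begin{defn}
A \emph{non-obtuse trapezoid} is a domain congruent to
\[ T=\{(x,y):\ 0<y<h,\ \ -y\cot\alpha<x<b+y\cot\beta\}, \qquad b,h>0,\quad 0<\beta\leq\alpha\leq\tfrac\pi2 . \]
Its \emph{top edge} joins $O=(0,0)$ to $O'=(b,0)$, its \emph{height} is $h$, and its \emph{base angles} are $\alpha$ and $\beta$; see Figure \ref{fig}.
\end{defn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[yscale=-1]
\fill[black!12] (1.15,0) rectangle (1.85,0.35);
\draw[thick] (0,0)--(3,0)--(5,2)--(-0.8,2)--cycle;
\draw[dashed] (2.6,0)--(2.6,2);
\node at (0,-0.25) {$O$};
\node at (3,-0.25) {$O'$};
\node at (1.5,-0.25) {$b$};
\node at (1.5,0.65) {$D_\rho$};
\node at (2.8,1.1) {$h$};
\node at (-0.45,1.8) {$\alpha$};
\node at (4.4,1.78) {$\beta$};
\node at (-1.1,0.7) {$\Pi$};
\node at (4.6,0.7) {$\Pi'$};
\end{tikzpicture}
\caption{The trapezoid $T$, with the $y$-axis pointing down. The half-planes $\Pi,\Pi'$ beyond the legs and the box $D_\rho$ appear in Section \ref{s:loops}.}
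\label{fig}
\end{figure}

With $c=\cot\alpha+\cot\beta$, the area and perimeter of $T$ are
\begin{equation}\label{AL}
A=bh+\tfrac12ch^2, \qquad L=2b+h(c+\csc\alpha+\csc\beta).
\end{equation}
All limits in $t$ are taken as $t\downarrow0$. By \cite[Theorem 1]{vdb}, the Dirichlet heat trace $Z(t)=\sum_k e^{-t\lambda_k}$ of a polygon with interior angles $\theta_j$ satisfies
\begin{equation}\label{heat}
Z(t)=\frac{A}{4\pi t}-\frac{L}{8\sqrt{\pi t}}+\sum_j\frac{\pi^2-\theta_j^2}{24\pi\theta_j}+R(t), \qquad R(t)=O(e^{-\kappa/t}) \text{ for some } \kappa>0.
\end{equation}
For $T$ the constant term is $\frac{\pi^2}{24}q-\frac1{12}$, where
\[ q=F(\alpha)+F(\beta), \qquad F(\alpha)=\frac1{\alpha(\pi-\alpha)}. \]
Thus the spectrum determines $A$, $L$, $q$, and the function $R$. Note that $F$ is strictly decreasing on $(0,\frac\pi2]$.

\begin{prop}\label{p:rect}
Theorem \ref{th:main} holds if one of the trapezoids is a rectangle.
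\end{prop}

\begin{proof}
We have $q=2F(\frac\pi2)$ only for rectangles, and $A$ and $L$ determine a rectangle.
\end{proof}

From now on we exclude rectangles, so that $\beta<\frac\pi2$ and $c>0$.

\section{Brownian loops and the heat kernel of a wedge}\label{s:tools}

Everything in this section is classical. We write $p_\Omega(s;z,w)$ for the Dirichlet heat kernel of $\Omega$. By the Feynman--Kac formula, $p_\Omega/p_{\R^2}$ is the probability that the Brownian bridge from $z$ to $w$ of duration $s$ stays in $\Omega$, where Brownian motion has generator $\partial_x^2+\partial_y^2$.

\subsection{Brownian loops}
A \emph{loop} is a continuous map $\gamma:\R/\Z\to\R^2$, and its \emph{shifts} are the loops $\gamma(\cdot+\tau)$. We use the uniform distance between loops. Let $\omega=(\xi,\eta)$ be $\sqrt{2t}$ times a standard planar Brownian bridge from $0$ to $0$ on $[0,1]$, and define a measure on loops by
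\[ \mu_t(\mathcal A)=\frac1{4\pi t}\,\E\,\area\{z\in\R^2:\ z+\omega\in\mathcal A\}. \]
Then $Z(t)=\int_Tp_T(t;z,z)\,dz$ is the $\mu_t$-measure of the set of loops in $T$. The finite dimensional densities of $\mu_t$ are cyclic products of free heat kernels, so $\mu_t$ is invariant under shifts.

Let $S(\gamma)=\frac14\int_0^1|\gamma'|^2$, with $S=\infty$ outside $H^1$. We use Schilder's theorem in the following form, obtained from \cite[Theorem 5.2.3]{dz} by the contraction principle \cite[Theorem 4.2.1]{dz}.

\begin{theorem}[Schilder]\label{th:schilder}
On the space of loops starting at $0$, the function $S$ has compact sublevel sets. For closed $\cF$ and open $\mathcal O$ in this space,
\[ \limsup\, t\log\Prob(\omega\in\cF)\leq-\inf_{\cF}S, \qquad \liminf\, t\log\Prob(\omega\in\mathcal O)\geq-\inf_{\mathcal O}S. \]
\end{theorem}

The ranges $U=\max\xi-\min\xi$ and $V=\max\eta-\min\eta$ are independent and have the same law. We write $x_+=\max(x,0)$.

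\begin{lemma}\label{l:range}
We have $\E V=\sqrt{\pi t}$, and for every $h>0$,
\[ \E(V-h)_+=2h\sum_{n\geq1}e^{-n^2h^2/t}, \qquad \E(V-h)_+^2=2t\sum_{n\geq1}n^{-2}e^{-n^2h^2/t}. \]
\end{lemma}

\begin{proof}
The Feynman--Kac formula for the interval $(0,h)$ and Poisson summation give
\[ \E(h-V)_+=\sqrt{4\pi t}\sum_{n\geq1}e^{-\pi^2n^2t/h^2}=h-\sqrt{\pi t}+2h\sum_{n\geq1}e^{-n^2h^2/t}. \]
The left side equals $h-\E V+\E(V-h)_+$. Letting $h\to\infty$ gives $\E V$, and hence $\E(V-h)_+$. The last formula follows by integration in $h$.
\end{proof}

\subsection{The wedge}
Let $H=\{y>0\}$, and let $W\subset H$ be the wedge of points with polar angle in $(0,\theta)$, where $\frac\pi2<\theta<\pi$. Put $\nu=\pi/\theta\in(1,2)$ and
\[ g(u,\psi)=\sum_\pm\frac{\sin\nu(\pi\pm\psi)}{\cosh\nu u-\cos\nu(\pi\pm\psi)}, \qquad u\geq0,\quad|\psi|<2\theta-\pi. \]
In this range $0<\nu(\pi\pm\psi)<2\pi$, so the denominators do not vanish.

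\begin{prop}[Carslaw \cite{carslaw}]\label{p:carslaw}
If $z,w\in W$ have polar coordinates $(r,\phi)$, $(r',\phi')$ with $\phi+\phi'<2\theta-\pi$, then
\[ (p_H-p_W)(s;z,w)=\frac{\nu}{8\pi^2s}\int_0^\infty e^{-(r^2+r'^2+2rr'\cosh u)/4s}\,\big[g(u,\phi-\phi')-g(u,\phi+\phi')\big]\,du. \]
\end{prop}

\begin{proof}
We recall the derivation. With $\lambda=rr'/2s$, separation of variables gives \cite[Chapter XIV]{cj}
\[ p_W(s;z,w)=\frac{e^{-(r^2+r'^2)/4s}}{4\pi s}\big[\Gamma(\phi-\phi')-\Gamma(\phi+\phi')\big], \qquad \Gamma(\psi)=\nu\sum_{n\in\Z}I_{|n|\nu}(\lambda)e^{in\nu\psi}. \]
Insert Schl\"afli's integral \cite[(10.32.4)]{dlmf},
\[ I_m(\lambda)=\frac1{2\pi}\int_{-\pi}^\pi e^{\lambda\cos v}\cos mv\,dv-\frac{\sin m\pi}{\pi}\int_0^\infty e^{-\lambda\cosh u-mu}\,du. \]
By Poisson summation, the first integrals contribute to $\Gamma(\psi)$ the sum of $e^{\lambda\cos(\psi+2j\theta)}$ over the integers $j$ with $|\psi+2j\theta|<\pi$. For $|\psi|<2\theta-\pi$ only $j=0$ occurs, and these terms yield $p_H$. The second integrals contribute $-\frac\nu{2\pi}\int_0^\infty e^{-\lambda\cosh u}g(u,\psi)\,du$. Indeed, for $0<v<2\pi$ we have $2\sum_{n\geq1}e^{-n\nu u}\sin nv=\sin v/(\cosh\nu u-\cos v)$, with partial sums bounded uniformly in $u>0$.
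\end{proof}

\section{Loops across a trapezoid and their contribution to the remainder}\label{s:loops}

Let $\Pi=\{x\leq-y\cot\alpha\}$ and $\Pi'=\{x\geq b+y\cot\beta\}$ be the half-planes beyond the legs of $T$.

\begin{defn}
Let $\cN$ be the closed set of loops that lie in $\{y\geq0\}$ and meet both $\Pi$ and $\Pi'$. We put $N(t)=N_{\alpha,\beta}(t)=\mu_t(\cN)$. This depends on $b,\alpha,\beta$, but not on $h$.
\end{defn}

\subsection{An exact formula for the remainder}

\begin{prop}\label{p:split}
We have $R=R_h+R_b$, where $R_b(t)$ is the $\mu_t$-measure of the set of loops in $\cN$ that lie in the strip $0<y<h$, and
\[ R_h(t)\sim\frac{bh}{2\pi t}\,e^{-h^2/t}, \qquad 0\leq R_b(t)\leq N(t)=O(e^{-b^2/t}). \]
\end{prop}

\begin{proof}
Put $\zeta=\eta-\min\eta\geq0$ and
\[ M=\max(-\xi-\zeta\cot\alpha), \qquad M'=\max(\xi-\zeta\cot\beta), \qquad X=M+M'. \]
Then $X\leq U$ because the cotangents are non-negative, and $X\geq0$ by evaluation at a zero of $\zeta$. Write the translates of $\omega$ as $(x+\xi,\,y+\zeta)$ with $(x,y)\in\R^2$. Such a loop lies in the strip if and only if $0<y<h-V$. It avoids $\Pi$ if and only if $x>M-y\cot\alpha$, and it avoids $\Pi'$ if and only if $x<b+y\cot\beta-M'$. So for fixed $y$, it avoids both half-planes for a set of $x$ of length $(b+cy-X)_+$, and meets both for a set of length $(X-b-cy)_+$. Integrating the latter over $y\geq0$ gives
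\begin{equation}\label{areaN}
\area\{z:\ z+\omega\in\cN\}=\frac{(X-b)_+^2}{2c}\leq\frac{(U-b)_+^2}{2c},
\end{equation}
so $N(t)=O(e^{-b^2/t})$ by Lemma \ref{l:range}. Integrating the former gives
\begin{align*}
4\pi t\,Z(t)&=\E\int_0^{(h-V)_+}(b+cy-X)_+\,dy\\
&=\E\int_0^{h-V}(b+cy-X)\,dy+\E\int_{-(V-h)_+}^0(b+cy-X)\,dy+\E\int_0^{(h-V)_+}(X-b-cy)_+\,dy,
\end{align*}
as one checks separately for $V\leq h$ and $V>h$. The third term is $4\pi tR_b(t)$. We define $4\pi tR_h(t)$ to be the second. Since $0\leq X\leq U$ and $U$ is independent of $V$, Lemma \ref{l:range} gives
\[ 4\pi tR_h(t)=\E\big[(b-X)(V-h)_+\big]-\tfrac c2\,\E(V-h)_+^2=2bh\,e^{-h^2/t}\big(1+O(\sqrt t)\big). \]
The first term is a quadratic polynomial in $\sqrt t$, because $X$ and $V$ scale like $\sqrt t$. As the other two terms are exponentially small, it equals $4\pi t(Z-R)$ by \eqref{heat}.
\end{proof}

\subsection{The contribution of the top edge}
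Let $\gamma_0(\sigma)=(2b\dist(\sigma,\Z),0)$ be the loop that runs from $O$ to $O'$ and back at constant speed. Let $\cG_\eps$ be the open set of loops at distance less than $\eps$ from some shift of $\gamma_0$. We first show that $\cG_\eps$ carries almost all the mass of $\cN$. Note that $\mu_t$-almost every loop in $\cN$ lies in $H$, since the translates with $y=0$ above form a null set.

\begin{prop}\label{p:conc}
We have $t\log N(t)\to-b^2$, and $\mu_t(\cN\setminus\cG_\eps)=o(N(t))$ for every $\eps>0$. Consequently, if $b<h$ then $R(t)\sim N(t)$.
\end{prop}

\begin{proof}
Let $\delta>0$. By \eqref{areaN}, $8\pi ct\,N(t)\geq\delta^2\,\Prob(X>b+\delta)$. The set $\{X>b+\delta\}$ is open and contains the loop $(1+2\delta/b)\gamma_0$, at which $S=(b+2\delta)^2$. Theorem \ref{th:schilder} gives $\liminf t\log N(t)\geq-b^2$, and Proposition \ref{p:split} gives the matching upper bound.

A loop $\gamma\in\cN$ passes through a point $P$ with $x\leq0$ and a point $P'$ with $y\geq0$ and $x\geq b+y\cot\beta$. Since $\cot\beta>0$, we have $|P-P'|\geq b$, with equality only for $P=O$, $P'=O'$. By the Cauchy--Schwarz inequality, $S(\gamma)\geq b^2$, with equality only for the shifts of $\gamma_0$. Moreover, a bound on the diameter of $\gamma$ bounds $P'$, and hence $\gamma(0)$. Therefore
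\[ \cF=\{\gamma-\gamma(0):\ \gamma\in\cN\setminus\cG_\eps\} \]
is closed, and $\inf_\cF S>b^2$ because the sublevel sets of $S$ are compact. By \eqref{areaN} and the inequality $(U-b)_+^2\leq2b^2+2(U-2b)_+^2$,
\[ 4\pi ct\,\mu_t(\cN\setminus\cG_\eps)\leq b^2\,\Prob(\omega\in\cF)+\E(U-2b)_+^2. \]
By Theorem \ref{th:schilder} and Lemma \ref{l:range}, the right side is $O(e^{-\kappa/t})$ for some $\kappa>b^2$. This proves the second claim.

Taking $\eps<h$, we obtain $R_b\sim N$. If $b<h$, then also $R_h=o(N)$.
\end{proof}

To see how $N$ depends on the angles, we cut each loop into two halves, each of which sees only one corner. For $0<\rho<b/8$ let
\[ D_\rho=\{(x,y):\ |x-b/2|<\rho,\ 0<y<\rho\}. \]
Let $\cK_\rho\subset\cN$ be the set of loops $\gamma$ in $H$ such that $\gamma(0),\gamma(\frac12)\in D_\rho$, the arc $\gamma[0,\frac12]$ meets $\Pi$, and the arc $\gamma[\frac12,1]$ meets $\Pi'$. Under $\mu_t$, the pair $(z,w)=(\gamma(0),\gamma(\frac12))$ has density $p_{\R^2}(\frac t2;z,w)^2$, and given this pair the two arcs are independent bridges. Hence, with the wedges $W=H\setminus\Pi$ and $W'=H\setminus\Pi'$,
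\begin{equation}\label{product}
\mu_t(\cK_\rho)=\int_{D_\rho}\int_{D_\rho}(p_H-p_W)(\tfrac t2;z,w)\,(p_H-p_{W'})(\tfrac t2;w,z)\,dz\,dw.
\end{equation}

\begin{lemma}\label{l:cut}
For fixed $\rho$, we have $\mu_t(\cK_\rho)\sim\frac\rho b\,N(t)$.
\end{lemma}

\begin{proof}
Let $f(\gamma)$ be the Lebesgue measure of $\{\tau\in\R/\Z:\ \gamma(\cdot+\tau)\in\cK_\rho\}$. By shift invariance and Fubini's theorem, $\mu_t(\cK_\rho)=\int_\cN f\,d\mu_t$.

Let $\eps<\rho$, and let $\gamma\in\cN\cap\cG_\eps$ lie in $H$. We claim that $|f(\gamma)-\rho/b|\leq\eps/b$. After a shift, $\gamma$ is within $\eps$ of $\gamma_0$. It then meets $\Pi$ only at times within $\frac18$ of $0$, and $\Pi'$ only at times within $\frac18$ of $\frac12$. If $\gamma(\cdot+\tau)\in\cK_\rho$, then $\gamma(\tau)\in D_\rho$, so $\tau$ is within $\frac{\rho+\eps}{2b}<\frac18$ of $\frac14$ or of $-\frac14$. The first alternative is impossible, because $\gamma[\tau,\tau+\frac12]$ would miss $\Pi$. Conversely, if $\tau$ is within $\frac{\rho-\eps}{2b}$ of $-\frac14$, then $\gamma(\cdot+\tau)\in\cK_\rho$. The claim follows, and so
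\[ \Big|\mu_t(\cK_\rho)-\frac\rho bN(t)\Big|\leq\frac\eps bN(t)+\mu_t(\cN\setminus\cG_\eps). \]
Now apply Proposition \ref{p:conc} and let $\eps\to0$.
\end{proof}

For $0<\alpha<\frac\pi2$ define
\begin{equation}\label{C}
C(\alpha)=-\frac{\nu^3\cos(\pi\nu/2)}{\sin^3(\pi\nu/2)}>0, \qquad \nu=\frac\pi{\pi-\alpha}.
\end{equation}
Since $C(\alpha)\to\infty$ as $\alpha\uparrow\frac\pi2$, we set $C(\frac\pi2)=\infty$.

\begin{prop}\label{p:ratio}
Fix $b$, and let $(\alpha_1,\beta_1)$, $(\alpha_2,\beta_2)$ be pairs of base angles with $\beta_1,\alpha_2,\beta_2<\frac\pi2$. Then
\[ \frac{N_{\alpha_1,\beta_1}(t)}{N_{\alpha_2,\beta_2}(t)}\longrightarrow\frac{C(\alpha_1)C(\beta_1)}{C(\alpha_2)C(\beta_2)}\in(0,\infty]. \]
\end{prop}

\begin{proof}
Let $\alpha,\beta<\frac\pi2$. For small $\rho$, Proposition \ref{p:carslaw} applies to $z,w\in D_\rho$ with $\theta=\pi-\alpha$. We compare $p_H-p_W$ with the positive kernel
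\[ k(s;z,w)=\frac{\phi\phi'}{4\pi^2s}\int_0^\infty e^{-(r^2+r'^2+2rr'\cosh u)/4s}\,du, \]
which does not depend on $\alpha$. Since $g$ is even in $\psi$,
\[ g(u,\phi-\phi')-g(u,\phi+\phi')=-\int_0^\phi\int_{-\phi'}^{\phi'}\partial_\psi^2g(u,v+v')\,dv'\,dv. \]
Thus $(p_H-p_W)/k$ is an average of $-\nu\,\partial_\psi^2g(u,\psi)$, in which $|\psi|\leq\phi+\phi'\leq8\rho/b$ and $u$ has density proportional to $e^{-rr'\cosh u/2s}$. As $r,r'\geq b/4$, this density concentrates at $u=0$ when $s\downarrow0$, uniformly in $z,w$. The function $\partial_\psi^2g$ is continuous and bounded for $u\geq0$ and small $|\psi|$. Also $g(0,\psi)=\sum_\pm\cot\frac\nu2(\pi\pm\psi)$, so $-\nu\,\partial_\psi^2g(0,0)=C(\alpha)$. Hence, given $\delta>0$, for all sufficiently small $\rho$ and $s$,
\[ e^{-\delta}\,C(\alpha)\,k\leq p_H-p_W\leq e^{\delta}\,C(\alpha)\,k \qquad\text{on } D_\rho\times D_\rho. \]
The same holds for $W'$, with $C(\beta)$ and with the mirror image of $k$ in the line $x=b/2$.

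By \eqref{product}, $\mu_t(\cK_\rho)$ is therefore within a factor $e^{2\delta}$ of $C(\alpha)C(\beta)J_\rho(t)$, where $J_\rho(t)>0$ does not depend on the angles. Fix one such $\rho$ for both pairs, divide, and apply Lemma \ref{l:cut}. Since $\delta$ is arbitrary, this proves the proposition when $\alpha_1<\frac\pi2$.

Finally, $\cN$ increases with $\alpha$, so $N_{\pi/2,\beta_1}\geq N_{\alpha,\beta_1}$ for $\beta_1\leq\alpha<\frac\pi2$. Letting $\alpha\uparrow\frac\pi2$ in the limit just obtained gives the case $\alpha_1=\frac\pi2$.
\end{proof}

\section{Spectral determination of a trapezoid}\label{s:proof}

Two elementary facts remain, one for the case $h\leq b$ and one for the case $b<h$.

\begin{prop}\label{p:bh}
The numbers $A$, $L$, $b$, $h$ determine $\alpha$ and $\beta$.
\end{prop}

\begin{proof}
By \eqref{AL} they determine $\csc\alpha+\csc\beta$ and $\cot\alpha+\cot\beta$. The difference and the sum of these are $\tan\frac\alpha2+\tan\frac\beta2$ and $\cot\frac\alpha2+\cot\frac\beta2$, whose quotient is $\tan\frac\alpha2\tan\frac\beta2$. So we know the sum and the product of $\tan\frac\alpha2$ and $\tan\frac\beta2$.
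\end{proof}

\begin{prop}\label{p:angles}
If $0<\beta\leq\alpha<\frac\pi2$, then $q$ and $C(\alpha)C(\beta)$ determine $\alpha$ and $\beta$.
\end{prop}

\begin{proof}
In the variable $a=\nu-1=\alpha/(\pi-\alpha)\in(0,1)$,
\[ \pi^2F=a+2+\frac1a, \qquad C=\frac{(1+a)^3\sin(\pi a/2)}{\cos^3(\pi a/2)}, \]
and therefore
\[ -\frac1{\pi^2}\frac{d\log C}{dF}=\frac a{1-a^2}\left(\frac{3a}{1+a}+\frac{\pi a}{\sin\pi a}+\pi a\tan\frac{\pi a}2\right). \]
The first factor and the three summands are positive and strictly increasing in $a$, while $F$ decreases in $a$. Hence $\log C=\Phi(F)$ with $\Phi$ strictly convex. Write $F(\alpha)=\frac q2-d$ and $F(\beta)=\frac q2+d$ with $d\geq0$. Then $\log\big(C(\alpha)C(\beta)\big)=\Phi(\frac q2-d)+\Phi(\frac q2+d)$ is strictly increasing in $d$. It thus determines $d$, and with it $\alpha$ and $\beta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:main}}]
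Let $T_1$ and $T_2$ be isospectral, with parameters $b_i,h_i,\alpha_i,\beta_i$. They share $A$, $L$, $q$, and $R$, and by Proposition \ref{p:rect} we may assume that neither is a rectangle. For either trapezoid, Propositions \ref{p:split} and \ref{p:conc} show that with $m=\min(b,h)$,
\begin{equation}\label{limits}
t\log R(t)\to-m^2, \qquad 2\pi t\,e^{m^2/t}R(t)\to\begin{cases}bh&\text{if } h\leq b,\\ 0&\text{if } b<h.\end{cases}
\end{equation}
So $T_1$ and $T_2$ have the same $m$ and fall under the same case.

If $h_i\leq b_i$, then \eqref{limits} gives $h_1=h_2$ and $b_1=b_2$, and the angles agree by Proposition \ref{p:bh}.

If $b_i<h_i$, then $b_1=b_2$, and $N_{\alpha_1,\beta_1}\sim R\sim N_{\alpha_2,\beta_2}$ by Proposition \ref{p:conc}. By Proposition \ref{p:ratio}, either $\alpha_1=\alpha_2=\frac\pi2$, or all four angles are acute and $C(\alpha_1)C(\beta_1)=C(\alpha_2)C(\beta_2)$. In the first case $q$ gives $\beta_1=\beta_2$. In the second, the angles agree by Proposition \ref{p:angles}. In both cases the formula for $L$ in \eqref{AL} then gives $h_1=h_2$.
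\end{proof}

\begin{remark}
When diffractive orbits are counted, the shortest closed geodesic in $T$ has length $2\min(b,h)$; see \cite{hlrn}. With this convention, the first limit in \eqref{limits} is the decay rate conjectured in \cite{mr}.
\end{remark}

\end{document}
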